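\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\let\epsilon\varepsilon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short energy proof of the nonlinear stability of periodic roll solutions in the real Ginzburg-Landau equation against bounded perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hilder, de Rijk and Schneider proved that the Eckhaus-stable rolls of the real Ginzburg-Landau equation are stable against small bounded perturbations, which need not be localized. We give a short and elementary proof of their theorem. Two local energy identities are added and averaged over the diffusive length scale, and Gr\"onwall's inequality finishes the argument. No spectral analysis, semigroup decomposition or Green's function estimate is needed. In a separate section we treat the Ginzburg-Landau equation coupled to a conservation law in the same way. There we recover the known decay rates, and we extend a bound known for exponentially long times to all times.
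\end{abstract}

\section{Introduction}

The real Ginzburg-Landau equation
\begin{equation}\label{GL}
\partial_t A = \partial_x^2 A + A - A|A|^2, \qquad A(x,t) \in \C, \quad x \in \R, \quad t \geq 0,
\end{equation}
describes the slow modulation of patterns near a Turing instability. Its periodic roll solutions are
\[
A_q(x) = \sqrt{1-q^2}\, \re^{\ri q x}, \qquad q \in (-1,1).
\]
In the Eckhaus range $q^2 < \frac13$ they are spectrally stable, but the spectrum reaches the origin. Nonlinear stability against localized perturbations is due to Collet, Eckmann and Epstein~\cite{CEE}, and the diffusive mixing of two different rolls was established in~\cite{BK,GM}. Hilder, de Rijk and Schneider~\cite{HRS} removed all localization assumptions. The purpose of this paper is to give a simpler proof of their main result, \cite[Theorem~1.1]{HRS}, which we state in the following form.

\begin{theorem}\label{thm:main}
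Let $q^2 < \frac13$. There are $M_0,\epsilon_0 > 0$ with the following property. If $\epsilon \in (0,\epsilon_0)$ and $v_0 \in \Cub^2(\R,\C)$ satisfies $\|v_0\|_\infty < \epsilon$, then~\eqref{GL} has a global classical solution
\[
A \in C^1\big([0,\infty),\Cub(\R,\C)\big) \cap C\big([0,\infty),\Cub^2(\R,\C)\big)
\]
with $A(0) = A_q + v_0$, and $\|A(t) - A_q\|_\infty \leq M_0 \epsilon$ for all $t \geq 0$.
\end{theorem}

In~\cite{HRS} the perturbation has to be small in $W^{2,\infty}$. The proof there locates the spectrum of the linearization, block diagonalizes its symbol at low frequencies, and splits the semigroup with mode filters. The pieces are bounded through oscillatory integrals, and the bounds are fed into a Duhamel iteration with temporal weights. De Rijk~\cite{dR} extended this approach to wave trains in general reaction-diffusion systems, and showed that smallness in $L^\infty$ suffices; see~\cite{AdR} for large phase modulations. These later proofs also rest on a decomposition of the semigroup, and they add a phase modulation and the Cole-Hopf transform.

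We use the gradient structure of~\eqref{GL} instead. Write $A = A_q \re^{u}$ with $u = r + \ri\phi$. The density $\frac12|u|^2$ is locally dissipated, to leading order at the rate
\[
Q = r_x^2 + (\phi_x + 2qr)^2 + 2(1-3q^2)\,r^2 .
\]
This form is positive definite exactly in the Eckhaus range. The Ginzburg-Landau energy density $E$, taken relative to the roll, is also locally dissipated, and it equals $\frac12 Q$ to leading order. Hence $\frac12|u|^2 + tE$ is locally dissipated too. Its average at time $T$ over a window of length $\sqrt{T}$ is therefore controlled by the initial data. In one space dimension this average controls $|u|^2$ pointwise. The nonlinear terms are absorbed using only the smallness of $\|u\|_\infty$, so no decay rate has to be propagated.

\begin{remark}
The energy method that we use comes from Gallay and Slijep\v{c}evi\'c. In~\cite{GS1} they study balance laws whose squared flux is bounded by density times dissipation, and the Ginzburg-Landau equation is among their examples. Closest to our argument is~\cite{GS2}. There, for a chemical reaction-diffusion system, they pair two such laws, with the second density comparable to the first dissipation, and obtain estimates on windows of length $\sqrt t$. The connection between $q^2 < \frac13$ and the second variation of the energy is classical~\cite{LA}, and we use the same polar coordinates as~\cite{HRS}. Our contribution is the observation that a pair of balance laws as in~\cite{GS2} exists in an $L^\infty$-neighborhood of each Eckhaus-stable roll, and that it reproduces the $L^\infty$-bound under which it was derived. The argument relies on the structure of~\eqref{GL} and does not replace the general theory of~\cite{dR}.
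\end{remark}

\subsection{Additional conservation law}

In~\cite{HRS}, the stability of rolls in~\eqref{GL} is deduced from a result on the modified Ginzburg-Landau system
\begin{equation}\label{mGL}
\partial_t A = \partial_x^2 A + A + AB - A|A|^2, \qquad \partial_t B = D\partial_x^2 B + \gamma\,\partial_x^2\big(|A|^2\big),
\end{equation}
where $B$ is real, $D > 0$ and $\gamma \in \R$. The roll $(A_q,0)$ is spectrally stable if
\begin{equation}\label{spec}
q^2 < \frac13, \qquad D + \gamma - \frac{2Dq^2}{1-q^2} > 0.
\end{equation}
In our approach~\eqref{spec} is again the condition that makes a quadratic form positive definite. This gives a short proof of~\cite[Theorem~1.4]{HRS} as well.

\begin{theorem}\label{thm:mod}
Assume~\eqref{spec}. There are $M_0,\epsilon_0 > 0$ with the following property. If $\epsilon \in (0,\epsilon_0)$, $v_0 \in \Cub^2(\R,\C)$ and $B_0 \in \Cub^1(\R) \cap L^1(\R)$ satisfy
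\[
\|v_0\|_{W^{2,\infty}} + \|B_0\|_{W^{1,\infty}} + \|B_0\|_{L^1} < \epsilon,
\]
then~\eqref{mGL} has a global mild solution $(A,B) \in C\big([0,\infty),\Cub^2 \times \Cub^1\big)$ with initial value $(A_q + v_0,B_0)$, and
\[
\|A(t) - A_q\|_\infty + \sqrt{1+t}\,\|B(t)\|_\infty \leq M_0\epsilon, \qquad t \geq 0.
\]
The solution is classical if $(v_0,B_0) \in \Cub^3 \times \Cub^2$.
\end{theorem}

This is a special case of Theorem~\ref{thm:rates} below. That theorem also contains the decay rates obtained in~\cite[Theorem~4.1]{HRS} for~\eqref{GL}, and it gives global bounds when $B_0$ is merely bounded.

\subsection{Outline of paper}

In~\S\ref{sec:ill} we record two inequalities for weighted averages and try them out on the heat equation. Theorem~\ref{thm:main} is proved in~\S\ref{sec:GL}. The decay rates and the system~\eqref{mGL} are the subject of~\S\ref{sec:mod}, which is not needed for Theorem~\ref{thm:main}. The only outside results that we use are standard facts on the local solvability of semilinear heat equations.

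\medskip

\noindent{\bf Notation.} The space $\Cub^m$ consists of the functions on $\R$ whose derivatives of order $0,\ldots,m$ are bounded and uniformly continuous, and it carries the $W^{m,\infty}$-norm. Subscripts $x$ and $t$ denote derivatives, and $a = 1-q^2$. We write $f \lesssim g$ for $f \leq Cg$. The positive constants $c$ and $C$ may change from line to line. They depend only on $q$, and in~\S\ref{sec:mod} also on $\gamma$, $D$ and $p$.

\section{Illustration of main ideas}\label{sec:ill}

\subsection{Weighted averages}

Given a point $x_0 \in \R$ and a length $\ell > 0$, we set
\[
\av{g} = \frac{1}{2\ell}\int_\R w(x) g(x)\,\de x, \qquad w(x) = \re^{-|x-x_0|/\ell},
\]
so that $\av{1} = 1$.

\begin{lemma}\label{lem:av}
Let $g$ be a scalar or vector-valued $C^1$-function such that $g$ and $g_x$ grow at most polynomially. Then
\begin{align}
|\av{g_x}| &\leq \ell^{-1}\av{|g|}, \label{flux}\\
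|g(x_0)|^2 &\leq \av{2|g|^2 + \ell^2|g_x|^2}. \label{sob}
\end{align}
\end{lemma}

\begin{proof}
Since $|w_x| = w/\ell$ for $x \neq x_0$, integration by parts gives~\eqref{flux}. Integrating $(w|g|^2)_x$ over the two half-lines that end at $x_0$, we find
\[
|g(x_0)|^2 \leq \frac12\int_\R \big|(w|g|^2)_x\big|\,\de x \leq \av{|g|^2 + 2\ell|g||g_x|},
\]
which implies~\eqref{sob}.
\end{proof}

\subsection{The heat equation}

Let $u$ be a real solution of $u_t = u_{xx}$ with $u(0) \in \Cub^2$. The density $F = \frac12(u^2 + tu_x^2)$ satisfies
\[
F_t = J_x - d, \qquad J = uu_x + tu_xu_t, \qquad d = \tfrac12 u_x^2 + tu_t^2.
\]
The Cauchy-Schwarz inequality gives $J^2 \leq 4Fd$, so $\ell^{-1}|J| \leq d + \ell^{-2}F$. By~\eqref{flux} we get $\frac{\de}{\de t}\av{F} \leq \ell^{-2}\av{F}$. To estimate $u$ at a time $T>0$ we choose $\ell = \sqrt{T}$. Then $\av{F}$ grows on $[0,T]$ by at most a factor $\re$, and~\eqref{sob} yields
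\[
|u(x_0,T)|^2 \leq 4\av{F(T)} \leq 4\re\av{F(0)} \leq 2\re\,\|u(0)\|_\infty^2.
\]
This bound is uniform in $T$. It uses neither the maximum principle nor the heat kernel, and it carries over to~\eqref{GL} almost unchanged.

\section{Nonlinear stability in the real Ginzburg-Landau equation}\label{sec:GL}

Let $q^2 < \frac13$. The substitution $A = A_q\re^{u}$ with $u = r + \ri\phi$ turns~\eqref{GL} into
\begin{equation}\label{polar}
\begin{aligned}
r_t &= r_{xx} - 2ar - 2q\phi_x + N_1, &\qquad N_1 &= r_x^2 - \phi_x^2 - a\big(\re^{2r} - 1 - 2r\big),\\
\phi_t &= \phi_{xx} + 2qr_x + N_2, & N_2 &= 2\phi_x r_x.
\end{aligned}
\end{equation}

\subsection{A priori estimate}

\begin{proposition}\label{prop:apriori}
There are $\delta \in (0,1]$ and $K \geq 1$, depending only on $q$, with the following property. If $T>0$ and $u \in C([0,T],\Cub^2) \cap C^1((0,T],\Cub^2)$ solves~\eqref{polar} with $|u| \leq \delta$ on $\R \times [0,T]$, then
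\[
\|u(T)\|_\infty \leq K\|u(0)\|_\infty.
\]
\end{proposition}

\begin{proof}
\emph{First identity.} Multiplying the equations in~\eqref{polar} by $r$ and $\phi$ and adding, we obtain
\begin{equation}\label{id0}
\partial_t\big(\tfrac12|u|^2\big) = \partial_x J_0 - Q + rN_1 + \phi N_2, \qquad J_0 = rr_x + \phi\phi_x + 2qr\phi,
\end{equation}
where
\[
Q = r_x^2 + \phi_x^2 + 4qr\phi_x + 2ar^2 = r_x^2 + (\phi_x + 2qr)^2 + 2(1-3q^2)\,r^2.
\]
Since $q^2 < \frac13$, we have $r^2 + |u_x|^2 \lesssim Q$.

\emph{Second identity.} Define
\[
E = \tfrac12\re^{2r}\big(r_x^2 + \phi_x^2\big) + q\big(\re^{2r}-1\big)\phi_x + \tfrac{a}{4}\big(\re^{2r}-1\big)^2.
\]
Up to an additive constant, $aE$ is the Ginzburg-Landau energy density $\frac12|A_x|^2 + \frac14(1-|A|^2)^2$ minus the total derivative $aq\phi_x$. The partial derivatives of $E$ with respect to $r$, $r_x$ and $\phi_x$ are
\[
P_0 = \re^{2r}\big(r_x^2 + \phi_x^2 + 2q\phi_x + a(\re^{2r}-1)\big), \qquad P_1 = \re^{2r}r_x, \qquad P_2 = \re^{2r}\phi_x + q\big(\re^{2r}-1\big).
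\]
In these terms~\eqref{polar} reads $\re^{2r}r_t = \partial_x P_1 - P_0$ and $\re^{2r}\phi_t = \partial_x P_2$. Therefore
\begin{equation}\label{id1}
E_t = P_0r_t + P_1r_{xt} + P_2\phi_{xt} = \partial_x J_1 - \re^{2r}|u_t|^2, \qquad J_1 = P_1r_t + P_2\phi_t.
\end{equation}

\emph{Adding the identities.} For $|u| \leq \delta \leq 1$, expanding $\re^{2r}$ and using $r^2 + |u_x|^2 \lesssim Q$ gives
\[
|rN_1 + \phi N_2| + \big|E - \tfrac12Q\big| \lesssim \delta Q, \qquad |J_0| \lesssim |u|\sqrt{Q}, \qquad |J_1| \lesssim \sqrt{Q}\,|u_t|.
\]
Fix $\delta$ so small that the left-hand side of the first estimate is at most $\frac18Q$ and that $\re^{-2\delta} \geq \frac14$. Set
\[
F = \tfrac12|u|^2 + tE, \qquad J = J_0 + tJ_1, \qquad d = \tfrac14\big(Q + t|u_t|^2\big).
\]
Since $\frac38Q \leq E \leq \frac58Q$, the identities~\eqref{id0} and~\eqref{id1} give
\[
F \geq \tfrac38\big(|u|^2 + tQ\big), \qquad F_t \leq J_x - d.
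\]
By the Cauchy-Schwarz inequality,
\[
J^2 \lesssim \big(|u|^2 + tQ\big)\big(Q + t|u_t|^2\big) \lesssim Fd.
\]

\emph{Averaging.} Let $x_0 \in \R$ and $\ell = \sqrt{T}$. The last estimate implies $\ell^{-1}|J| \leq d + CF/T$. Hence, by~\eqref{flux},
\[
\frac{\de}{\de t}\av{F} \leq \av{\ell^{-1}|J| - d} \leq \frac{C}{T}\av{F}, \qquad 0 < t \leq T.
\]
From~\eqref{sob} and Gr\"onwall's inequality we conclude that
\[
|u(x_0,T)|^2 \leq \av{2|u(T)|^2 + T|u_x(T)|^2} \lesssim \av{F(T)} \leq \re^{C}\av{F(0)} \lesssim \|u(0)\|_\infty^2.
\]
The constants do not depend on $x_0$ or $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Equation~\eqref{GL} is a heat equation with a polynomial nonlinearity. By the standard local theory~\cite[Chapter~7]{Lun}, it has a maximal solution $A \in C([0,T_*),\Cub^2) \cap C^1([0,T_*),\Cub)$ with $A(0) = A_q + v_0$. This solution lies in $C^1((0,T_*),\Cub^m)$ for every $m$, and $T_* = \infty$ unless $\|A(t)\|_\infty$ is unbounded.

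Take $\delta$ and $K$ from Proposition~\ref{prop:apriori}, and set $\epsilon_0 = \delta\sqrt{a}/(8K)$ and $y = A/A_q - 1$. Then $\|y(0)\|_\infty < \epsilon/\sqrt{a} < \delta/2$. Suppose that $\|y(t)\|_\infty \leq \delta/2$ on an interval $[0,T] \subset [0,T_*)$. On this interval the principal logarithm $u = \log(1+y)$ solves~\eqref{polar} and satisfies $|u| \leq 2|y| \leq \delta$ and $|y| \leq 2|u|$. Proposition~\ref{prop:apriori} gives
\[
\|y(T)\|_\infty \leq 4K\|y(0)\|_\infty \leq \frac{4K\epsilon}{\sqrt{a}} < \frac{\delta}{2}.
\]
By continuity, this bound holds for every $T < T_*$. Thus $T_* = \infty$, and $\|A(t) - A_q\|_\infty \leq 4K\epsilon$ for all $t \geq 0$. \qed

\section{Analysis in the modified Ginzburg-Landau system}\label{sec:mod}

With $A = A_q\re^{r+\ri\phi}$ and $N_1$, $N_2$ as in~\eqref{polar}, the system~\eqref{mGL} becomes
\begin{equation}\label{mpolar}
\begin{aligned}
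r_t &= r_{xx} - 2ar - 2q\phi_x + B + N_1,\\
\phi_t &= \phi_{xx} + 2qr_x + N_2,\\
B_t &= DB_{xx} + a\gamma\big(\re^{2r}\big)_{xx}.
\end{aligned}
\end{equation}
We write $W = (r,\phi,B)$ and $X_m = \Cub^{m+1} \times \Cub^{m+1} \times \Cub^m$.

\subsection{Main result}

\begin{theorem}\label{thm:rates}
Assume~\eqref{spec} and let $p \in [1,\infty]$. There are $M_0,\epsilon_0 > 0$ with the following property. If $\epsilon \in (0,\epsilon_0)$ and $W_0 = (r_0,\phi_0,B_0) \in X_1$ satisfies $\|W_0\|_{X_1} + \|B_0\|_{L^p} < \epsilon$, then~\eqref{mpolar} has a global mild solution $W \in C([0,\infty),X_1)$ with $W(0) = W_0$. Moreover, with $z = (r,r_x,\phi_x,B)$,
\[
\frac{\|\phi(t)\|_\infty}{\sqrt{1+t}} + \|z(t)\|_\infty + \sqrt{1+t}\,\|z_x(t)\|_\infty \leq M_0\epsilon\,(1+t)^{-\frac{1}{2p}}, \qquad t \geq 0.
\]
\end{theorem}

For $p < \infty$ this is~\cite[Theorem~3.2]{HRS}. The choice $p = 1$, $\gamma = 0$, $B_0 = 0$ gives the decay rates of~\cite[Theorem~4.1]{HRS} for~\eqref{GL}. For $p = \infty$ the estimate was proved in~\cite[Theorem~3.1]{HRS} for $t \leq \re^{\epsilon_0/\epsilon}-2$, and in~\cite[Theorem~3.4]{HRS} for all times if $q = 0$. To our knowledge, the global estimate for $p=\infty$ and $q \neq 0$ is new. We do not revisit the finer phase bounds for $q=0$ or the enhanced decay of the damped mode in~\cite[Corollary~4.2]{HRS}.

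\subsection{Local existence and uniqueness}\label{sec:local}

System~\eqref{mpolar} has the form $W_t = \operatorname{diag}(1,1,D)W_{xx} + \mathcal{F}(W)$. For each $m \geq 1$ the map $\mathcal{F} \colon X_m \to X_{m-1}$ is Lipschitz on bounded sets, commutes with translations, and vanishes at $0$. The diagonal heat semigroup maps $X_{m-1}$ to $X_m$ with norm $\lesssim 1 + t^{-1/2}$. The standard local theory~\cite[Chapter~7]{Lun} therefore provides a unique maximal mild solution $W \in C([0,T_*),X_1)$ with the following properties.
\begin{itemize}
\item[i.] We have $T_* = \infty$ unless $\|W(t)\|_{X_1}$ becomes unbounded in finite time.
\item[ii.] We have $W \in C^1((0,T_*),X_m)$ for every $m$. If $W_0 \in X_2$, then $W$ lies in $C([0,T_*),X_2)$ and is classical up to $t = 0$.
\item[iii.] If $\|W_0\|_{X_1} < \epsilon$ and $\epsilon$ is small, then $T_* > 1$ and $\|W(t)\|_{X_1} + \sqrt{t}\,\|W(t)\|_{X_2} \lesssim \epsilon$ for $0 < t \leq 1$.
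\end{itemize}
Property iii.\ is the usual smoothing estimate. It follows by applying the singular Gr\"onwall inequality~\cite[\S7.1]{Hen} to $W$ and to its spatial difference quotients. It leaves us to consider times $t \geq 1$.

\subsection{Replacing the conserved variable by its primitive}

Fix $x_0 \in \R$ and define
\[
\beta(x,t) = \int_{x_0}^x B_0(y)\,\de y + \int_0^t \big(DB_x + 2a\gamma\re^{2r}r_x\big)(x,s)\,\de s.
\]
Then $\beta_x = B$ and
\begin{equation}\label{beta}
\beta_t = D\beta_{xx} + 2a\gamma r_x + N_3, \qquad N_3 = 2a\gamma\big(\re^{2r}-1\big)r_x.
\end{equation}
The function $\beta$ grows at most linearly in $x$. By H\"older's inequality and property iii.,
\begin{equation}\label{beta1}
|\beta(x,1)| \lesssim \epsilon\big(1 + |x-x_0|\big)^{1-\frac1p}.
\end{equation}
From now on $u = (r,\phi,\beta)$, so that $z = (r,u_x)$.

Let $\kappa > 0$. We multiply the equations for $r$, $\phi$ and $\beta$ by $r$, $\phi$ and $\kappa\beta$. As in~\eqref{id0}, we obtain
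\begin{equation}\label{idk}
\tfrac12\partial_t\big(r^2 + \phi^2 + \kappa\beta^2\big) = \partial_x J - Q_\kappa(z) + rN_1 + \phi N_2 + \kappa\beta N_3,
\end{equation}
where $J = J_0 + \kappa\beta(D\beta_x + 2a\gamma r)$ satisfies $|J| \lesssim |u||z|$ for fixed $\kappa$, and
\[
Q_\kappa(z) = r_x^2 + (\phi_x + 2qr)^2 + 2(1-3q^2)\,r^2 + (2a\gamma\kappa - 1)\,r\beta_x + \kappa D\beta_x^2.
\]

\begin{lemma}\label{lem:coercive}
If~\eqref{spec} holds, then $Q_\kappa$ is positive definite for some $\kappa > 0$.
\end{lemma}

\begin{proof}
Completing the square in $\beta_x$, we see that it suffices to make
\[
2(1-3q^2) - \frac{(2a\gamma\kappa-1)^2}{4\kappa D}
\]
positive. If $\gamma = 0$, take $\kappa$ large. Otherwise take $\kappa = 1/(2a|\gamma|)$. The expression then equals $2(1-3q^2)$ if $\gamma > 0$, and $\frac{2a}{D}\big(D + \gamma - 2Dq^2/a\big)$ if $\gamma < 0$.
\end{proof}

We fix such a $\kappa$. The linear terms have constant coefficients, so~\eqref{idk} remains true when $u$, $z$ and the $N_i$ are replaced by their $j$-th spatial derivatives.

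\subsection{Proof of Theorem~\ref{thm:rates}}

Let $T \in [1,T_*)$ and suppose that
\begin{equation}\label{boot}
\|z(t)\|_\infty + \sqrt{t}\,\|z_x(t)\|_\infty \leq \delta\, t^{-\frac{1}{2p}}, \qquad 1 \leq t \leq T,
\end{equation}
where $\delta \in (0,1]$ is a small constant to be chosen. We show that~\eqref{boot} then holds with $C\epsilon$ in place of $\delta$. Take $\ell = \sqrt{T}$ and set
\[
U_j = \tfrac12\av{(\partial_x^jr)^2 + (\partial_x^j\phi)^2 + \kappa(\partial_x^j\beta)^2}, \qquad Z_j = \av{|\partial_x^jz|^2}.
\]
Note that $U_{j+1} \lesssim Z_j$.

\medskip

\emph{Step 1: energy inequalities.} We average the $j$-th version of~\eqref{idk} and use Lemma~\ref{lem:coercive}, estimate~\eqref{flux} and Young's inequality. This gives
\begin{equation}\label{Uj}
U_j' + cZ_j \leq \frac{C}{T}U_j + I_j, \qquad I_j = \av{\partial_x^jr\,\partial_x^jN_1 + \partial_x^j\phi\,\partial_x^jN_2 + \kappa\,\partial_x^j\beta\,\partial_x^jN_3}.
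\end{equation}
Since $r$ is a component of $z$, each of $\partial_xN_1$, $N_2$ and $N_3$ has the form $g(z)\cdot z_x$ with $g$ smooth and $g(0) = 0$. For $j = 1,2,3$ the chain rule thus bounds $|\partial_x^jN_1| + |\partial_x^{j-1}N_2| + |\partial_x^{j-1}N_3|$ by $CR_j$, where
\[
R_1 = |z||z_x|, \qquad R_2 = |z||z_{xx}| + |z_x|^2, \qquad R_3 = |z||z_{xxx}| + |z_x||z_{xx}| + |z_x|^3.
\]
By~\eqref{boot}, we have $\av{R_j^2} \lesssim \delta^2\sum_{i=1}^j t^{i-j}Z_i$. In the last two terms of $I_j$ we move one derivative off $N_2$ and $N_3$ by the product rule and~\eqref{flux}. As $\partial_x^jr$, $\partial_x^{j+1}\phi$ and $\partial_x^{j+1}\beta$ are components of $\partial_x^jz$, we find
\[
|I_j| \lesssim \av{\big(|\partial_x^jz| + \ell^{-1}|\partial_x^ju|\big)R_j}.
\]
Young's inequality now turns~\eqref{Uj} into
\begin{equation}\label{high}
U_j' + cZ_j \leq \frac{C}{T}U_j + C\delta^2\sum_{i=1}^j t^{i-j}Z_i, \qquad j = 1,2,3.
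\end{equation}
For $j = 0$ we use $|rN_1| \lesssim \delta|z|^2$ and $|N_2| + |N_3| \lesssim |z||z_x| \leq t^{-\frac12-\frac{1}{2p}}|z|$. If $\delta$ is small, this gives
\begin{equation}\label{low}
U_0' + cZ_0 \leq C\Big(\frac1T + t^{-1-\frac1p}\Big)U_0.
\end{equation}

\emph{Step 2: adding the inequalities.} The coefficient $t^{-1-1/p}$ in~\eqref{low} is integrable on $[1,\infty)$ only for $p < \infty$. However, the inequalities~\eqref{high} do not involve $U_0$ or $Z_0$, so for $p = \infty$ we can leave~\eqref{low} out. Accordingly, let $k = 0$ if $p < \infty$ and $k = 1$ if $p = \infty$. For $\theta \in (0,1]$ set
\[
G = \sum_{j=k}^3 \theta^j t^{j-k}U_j, \qquad H = \sum_{j=k}^3 \theta^j t^{j-k}Z_j.
\]
Since $U_{j+1} \lesssim Z_j$, differentiating the factors $t^{j-k}$ contributes at most $C\theta H$ to $G'$. The sums in~\eqref{high} contribute at most $C\delta^2H$. Therefore
\[
G' + \big(c - C\theta - C\delta^2\big)H \leq C\Big(\frac1T + (1-k)\,t^{-1-\frac1p}\Big)G.
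\]
We fix $\theta$ and take $\delta$ small, so that $c - C\theta - C\delta^2 \geq 0$. Gr\"onwall's inequality gives $G(T) \lesssim G(1)$.

By property iii.\ and~\eqref{beta1}, we have $U_j(1) \lesssim \epsilon^2$ for $j = 1,2,3$ and $U_0(1) \lesssim \epsilon^2T^{1-1/p}$. For both values of $k$ it follows that $T^jU_j(T) \lesssim \epsilon^2T^{1-1/p}$ for $k \leq j \leq 3$. Then~\eqref{sob} yields
\[
|\partial_x^ju(x_0,T)| \lesssim \epsilon\,T^{\frac{1-j}{2}-\frac{1}{2p}}, \qquad k \leq j \leq 2.
\]
The functions $\phi$ and $u_x = (r_x,\phi_x,B)$ do not depend on the choice of $x_0$, and the argument applies with any $t \in [1,T]$ in place of $T$. Hence, for $1 \leq t \leq T$,
\begin{equation}\label{ux}
\|u_x(t)\|_\infty + \sqrt{t}\,\|u_{xx}(t)\|_\infty \lesssim \epsilon\,t^{-\frac{1}{2p}}, \qquad\text{and}\qquad \|\phi(t)\|_\infty \lesssim \epsilon\,t^{\frac12-\frac{1}{2p}} \quad\text{if } p < \infty.
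\end{equation}

\emph{Step 3: the amplitude.} It remains to bound $r$ and $r_x$, which are the first components of $z$ and $z_x$. The first equation in~\eqref{mpolar} reads $r_t = r_{xx} - 2ar + h$, where
\[
|\partial_x^mh| \lesssim |\partial_x^{m+1}u| + \delta|\partial_x^mr|, \qquad m = 0,1.
\]
Put $\sigma = \frac{m}{2} + \frac{1}{2p}$ and $\mu = \sup_{1 \leq t \leq T} t^\sigma\|\partial_x^mr(t)\|_\infty$. Duhamel's formula for this damped heat equation and~\eqref{ux} give
\[
\|\partial_x^mr(t)\|_\infty \lesssim \epsilon\,\re^{-2a(t-1)} + (\epsilon + \delta\mu)\int_1^t \re^{-2a(t-s)}s^{-\sigma}\,\de s \lesssim (\epsilon + \delta\mu)\,t^{-\sigma}.
\]
So $\mu \lesssim \epsilon$ if $\delta$ is small, and we now fix $\delta$. Together with~\eqref{ux}, this proves~\eqref{boot} with $C\epsilon$ in place of $\delta$.

\medskip

\emph{Step 4: conclusion.} Choose $\epsilon_0$ so small that $C\epsilon_0 < \delta$ and that, by property iii., estimate~\eqref{boot} holds strictly at $t = 1$. By continuity, \eqref{boot} then holds with $C\epsilon$ in place of $\delta$ on all of $[1,T_*)$. For $p < \infty$ the bound on $\phi$ is contained in~\eqref{ux}. For $p = \infty$ it follows by integrating $|\phi_t| \lesssim |z_x| \lesssim \epsilon\,t^{-1/2}$ in time. These bounds control $\|W(t)\|_{X_1}$ on bounded time intervals, so $T_* = \infty$ by property i. Property iii.\ covers the times $t \leq 1$. \qed

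\subsection{Proof of Theorem~\ref{thm:mod}}

For small $\epsilon$, the function $r_0 + \ri\phi_0 = \log(1 + v_0/A_q)$ is as regular as $v_0$ and has $W^{2,\infty}$-norm $\lesssim \epsilon$. Apply Theorem~\ref{thm:rates} with $p = 1$ and set $A = A_q\re^{r+\ri\phi}$. Then $(A,B)$ is continuous in $\Cub^2 \times \Cub^1$ for $t \geq 0$ and solves~\eqref{mGL} classically for $t > 0$, so it is a mild solution. The estimate follows from $|A - A_q| \lesssim |r| + |\phi|$ and $|B| \leq |z|$. The last assertion follows from property ii.\ in~\S\ref{sec:local}. \qed

\begin{thebibliography}{99}

\bibitem{AdR}
J.~Alexopoulos and B.~de Rijk.
Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations.
arXiv:2508.08637, 2025.

\bibitem{BK}
J.~Bricmont and A.~Kupiainen.
Renormalization group and the Ginzburg-Landau equation.
\emph{Comm. Math. Phys.}, 150:193--208, 1992.

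\bibitem{CEE}
P.~Collet, J.-P.~Eckmann, and H.~Epstein.
Diffusive repair for the Ginzburg-Landau equation.
\emph{Helv. Phys. Acta}, 65:56--92, 1992.

\bibitem{dR}
B.~de Rijk.
Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\mathrm{ub}}$-perturbations.
\emph{Arch. Ration. Mech. Anal.}, 248:36, 2024.

\bibitem{GM}
Th.~Gallay and A.~Mielke.
Diffusive mixing of stable states in the Ginzburg-Landau equation.
\emph{Comm. Math. Phys.}, 199:71--97, 1998.

\bibitem{GS1}
Th.~Gallay and S.~Slijep\v{c}evi\'c.
Distribution of energy and convergence to equilibria in extended dissipative systems.
arXiv:1212.1573, 2012.

\bibitem{GS2}
Th.~Gallay and S.~Slijep\v{c}evi\'c.
Diffusive relaxation to equilibria for an extended reaction-diffusion system on the real line.
arXiv:2106.15137, 2021.

\bibitem{Hen}
D.~Henry.
\emph{Geometric Theory of Semilinear Parabolic Equations}.
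Lecture Notes in Mathematics 840. Springer, 1981.

\bibitem{HRS}
B.~Hilder, B.~de Rijk, and G.~Schneider.
Nonlinear stability of periodic roll solutions in the real Ginzburg-Landau equation against $C_{\mathrm{ub}}^m$-perturbations.
arXiv:2201.12156, 2022. Theorem numbers refer to the arXiv version.

\bibitem{LA}
J.~S.~Langer and V.~Ambegaokar.
Intrinsic resistive transition in narrow superconducting channels.
\emph{Phys. Rev.}, 164:498--510, 1967.

\bibitem{Lun}
A.~Lunardi.
\emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}.
Birkh\"auser, 1995.

\end{thebibliography}

\end{document}
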